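\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}

\newcommand{\G}{\mathfrak G}
\newcommand{\B}{\mathfrak B}
\newcommand{\PP}{\mathfrak P}
\newcommand{\NN}{\mathfrak N}
\newcommand{\X}{\mathfrak X}
\newcommand{\CC}{\mathfrak C}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{On morphisms of the geometry of linear involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51M35, 14M15, 15A86}
\keywords{Base subset, idempotent, involution, semilinear mapping, Klein quadric}

\begin{abstract}
Let $\G_k$ be the set of decompositions of an $n$-dimensional vector space over a division ring, $n\ge3$, into subspaces of dimensions $k$ and $n-k$. We show that every mapping which sends base subsets of $\G_k$ onto base subsets is induced by an embedding or anti-embedding of division rings, up to interchanging the two summands if $n=2k$. Neither injectivity nor surjectivity is assumed. The only exception is $n=2k=4$ in characteristic $2$, where the symplectic group of degree $6$ can give further transformations. In this case we determine all such mappings over fields and all surjective ones over arbitrary division rings. In particular, the cases $n=2k=4,6$ left open by Pankov are settled.
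\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $R$ be a division ring, let $n\ge3$ and $0<k<n$. We regard the space of columns $V=R^n$ as a right vector space. Write $\G_k$ for the set of pairs $(S,U)$ of subspaces with $V=S\oplus U$ and $\dim S=k$. Such a pair will be identified with the idempotent $P\in M_n(R)$ whose image is $S$ and whose kernel is $U$. The {\it opposite} pair $(U,S)$ corresponds to $1-P$.

Two idempotents are {\it orthogonal} if both of their products vanish. A {\it frame} is a set $\F=\{e_1,\dots,e_n\}$ of mutually orthogonal idempotents of rank one; in a suitable base they are the matrix units $E_{ii}$. Put $e_I=\sum_{i\in I}e_i$. The $\binom nk$ elements $e_I$ with $|I|=k$ form the {\it base subset} of $\G_k$ associated with $\F$. Commuting idempotents can be diagonalized simultaneously, so the base subsets are the maximal commutative subsets of $\G_k$.

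Let $R'$ be a second division ring and $\G'_k$ the corresponding set in $M_n(R')$. A mapping $f:\G_k\to\G'_k$ will be called a {\it morphism} if the image of every base subset is a base subset. Equivalently, $f$ takes distinct commuting elements to distinct commuting elements.

\subsection{}
M. Pankov \cite{P1} considered bijections $f$ of $\G_k$ such that both $f$ and $f^{-1}$ are morphisms. He showed that they come from semilinear isomorphisms of $V$ onto $V$ or $V^*$ if $n\ne2k$. He obtained the same, up to opposite elements, for $n=2k\ge8$, and left the cases $n=2k=4,6$ open. The case $k=1$ goes back to G. W. Mackey \cite{Mackey} and C. E. Rickart \cite{R}; see \cite{PP} for a recent treatment. For $k=1$, surjectivity was removed by P. \v Semrl, who described injective orthogonality preserving mappings of rank one idempotents \cite{S1}; see also \cite{S2}. For orthogonal apartments in Hilbert Grassmannians, bijections preserving apartments in one direction are studied in \cite{P2}.

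We remove all these assumptions: {\it every morphism is induced by an embedding or anti-embedding of $R$ in $R'$, up to opposite elements if $n=2k$, unless $n=2k=4$ and the characteristic is $2$} (Theorem 1). In the exceptional case this is false even for bijections, and Theorem 2 describes what happens instead.

As in \cite{P1}, \cite{P2}, we use the maximal inexact subsets of a base subset. The new difficulty is that a morphism might identify different base subsets. We exclude this by an argument inside a three-dimensional subspace, related to the Kochen--Specker theorem for idempotents of M. Ben-Zvi, A. Ma and M. Reyes \cite{BMR}.

\subsection{}
If the characteristic of $R$ is not $2$, then $P\mapsto2P-1$ identifies $\G_k$ with the set ${\mathfrak I}_k$ of $(k,n-k)$-involutions in ${\rm GL}(V)$. These involutions are the classical tool for finding the automorphisms of ${\rm GL}(V)$ \cite{D}. Theorem 1 implies that {\it every mapping of ${\mathfrak I}_k$ to itself which takes distinct commuting involutions to distinct commuting involutions extends to an endomorphism of ${\rm GL}(V)$, up to signs if $n=2k$}. No pair $(n,k)$ is excluded here.

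\section{Results}

Let $T\in{\rm GL}_n(R')$. An embedding or an anti-embedding $\sigma:R\to R'$, applied entrywise, defines the mapping
$$\Phi(X)=TX^\sigma T^{-1}\quad\mbox{or}\quad\Phi(X)=T(X^\sigma)^tT^{-1},$$
respectively. We say that $f:\G_k\to\G'_k$ is {\it standard} if there is such a $\Phi$ with
$$f(P)=\Phi(P)\;\mbox{ if }n\ne2k,\qquad
\{f(P),f(1-P)\}=\{\Phi(P),1-\Phi(P)\}\;\mbox{ if }n=2k$$
for all $P\in\G_k$. Standard mappings are injective morphisms. A standard mapping is surjective only if $\sigma$ is, since every scalar is an off-diagonal entry of some element of $\G'_k$.

\begin{theorem}
Suppose that $(n,k)\ne(4,2)$ or that the characteristic of $R'$ is not $2$. Then every morphism $\G_k\to\G'_k$ is standard.
\end{theorem}

\begin{cor}
Let the characteristic of $R$ be different from $2$, and let $f:{\mathfrak I}_k\to{\mathfrak I}_k$ take distinct commuting involutions to distinct commuting involutions. Then there is an injective endomorphism $\psi$ of ${\rm GL}(V)$ such that $f(u)=\psi(u)$ for all $u$ if $n\ne2k$, and $f(u)=\pm\psi(u)$ for all $u$ if $n=2k$. If $f$ is surjective, then $\psi$ is an automorphism.
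\end{cor}

\begin{proof}
Put $\psi(g)=\Phi(g)$ if $\sigma$ is an embedding and $\psi(g)=\Phi(g)^{-1}$ otherwise.
\end{proof}

Now let $n=2k=4$ and let $R'$ be a field of characteristic $2$. The wedge product gives a non-degenerate alternating form $\langle\,,\rangle$ on $\Lambda=\wedge^2(R'^4)$. It is the polar form of the Pfaffian $q$, whose singular vectors are the decomposable bivectors. For $P=(S,U)\in\G'_2$ put
$$\Pi(P)=\wedge^2S+\wedge^2U.$$
By the Klein correspondence, $\Pi$ identifies the pairs $\{P,1-P\}$ with the {\it hyperbolic planes}, i.e. the planes spanned by two non-orthogonal singular vectors. The planes $\Pi(P)$ and $\Pi(Q)$ are orthogonal precisely when both subspaces of $P$ meet both subspaces of $Q$, that is, when $P,Q$ commute and $Q\ne P,1-P$.

\begin{theorem}
Let $n=2k=4$, let $R'$ have characteristic $2$ and let $f:\G_2\to\G'_2$ be a morphism. Then $f(1-P)=1-f(P)$ for all $P$, and the following hold.
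\begin{enumerate}
\item[(a)] If $R'$ is commutative, then there are an embedding $\sigma:R\to R'$ and a linear similitude $L$ of the alternating form on $\Lambda$ such that
$$\Pi(f(P))=L\,\Pi(P^\sigma)\quad\mbox{for all }P\in\G_2.$$
\item[(b)] If $R'$ is not commutative and $f$ is surjective, then $f$ is standard.
\end{enumerate}
\end{theorem}

Conversely, every pair $\sigma,L$ for which all the planes $L\,\Pi(P^\sigma)$ are hyperbolic defines morphisms in this way.

\begin{exmp}
Let $R=R'$ be a field of characteristic $2$ in which every polynomial $x^2+x+c$ has a root, for instance an algebraically closed field. Then every plane which is non-degenerate for $\langle\,,\rangle$ is hyperbolic. So every $L\in{\rm Sp}(\Lambda)$ gives a bijection $f$ such that $f$ and $f^{-1}$ are morphisms. Choose $L$ sending a singular line $\wedge^2S$ to a non-singular line, and take distinct $P,Q$ with image $S$. The planes of $f(P)$ and $f(Q)$ meet in a non-singular line, so these two decompositions have no common summand. Hence $f$ is not standard. (This reflects the known action of ${\rm Sp}_6$ on $\mathfrak{psl}_4$ in characteristic $2$.)
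\end{exmp}

The morphisms in Theorems 1 and 2 are all injective, which gives the following.

\begin{cor}
Over a finite field, every endomorphism of the commuting graph of $\G_k$ is an automorphism.
\end{cor}

The two theorems cover all surjective morphisms. We do not determine the non-surjective ones when $n=2k=4$ and $R'$ is non-commutative of characteristic $2$.

\section{Proof of Theorems 1 and 2}

In this section $f:\G_k\to\G'_k$ is a morphism. Replacing it by $P\mapsto1-f(1-P)$ if necessary, we assume that $k\le n-k$.

\subsection{Main idea of the proof}

\begin{lemma}\label{reduce}
Let $k>1$. Under the hypotheses of Theorem {\rm1} or Theorem {\rm2(b)}, there is a morphism $\phi:\G_1\to\G'_1$ such that, for every frame and every $k$-element set $I$, the element $f(e_I)$ is $\sum_{i\in I}\phi(e_i)$ or its opposite.
\end{lemma}

\begin{lemma}\label{rankone}
Every morphism $\G_1\to\G'_1$ is standard.
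\end{lemma}

These lemmas imply Theorems 1 and 2(b). Indeed, $\phi$ is the restriction of some $\Phi$, and $\Phi$ is additive, so $f(P)$ is $\Phi(P)$ or $1-\Phi(P)$. If $n\ne2k$, the second possibility has the wrong rank. If $n=2k$, then $f(P)\ne f(1-P)$, since $P$ and $1-P$ commute.

Both lemmas rest on Lemma \ref{main} below. Theorem 2(a) is proved in Subsection 3.9.

\subsection{Moves and inexact subsets}
Let $\F=\{e_1,\dots,e_n\}$ be a frame with base subset $\B$. The frame is determined by $\B$, as the set of atoms of the Boolean algebra generated by $\B$. We write $f(\F)=\{e'_1,\dots,e'_n\}$ for the frame of $\B'=f(\B)$.

Let $i\ne j$ and $N=e_iNe_j\ne0$. Replacing $e_i,e_j$ by $e_i+N,e_j-N$ gives a new frame, the conjugate of $\F$ by $1-N$. We call this a {\it move} in the direction $(i,j)$. By Gaussian elimination, any two frames are joined by moves. If both frames contain $e$, the moves can be chosen to keep $e$.

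Let $\B(ij)$ consist of all $e_I\in\B$ such that $I$ contains both or neither of $i,j$. This set is unchanged by moves in the direction $(i,j)$, and its cardinality is
$$\kappa=\binom{n-2}{k-2}+\binom{n-2}{k}.$$
The sets $\B(ij)$ are the maximal inexact subsets of \cite{P1}. We need only the following property.

\begin{lemma}\label{exact}
Suppose that $\X\subset\B$ is contained in no $\B(ij)$; this holds if $|\X|>\kappa$. Then every element of $\G_k$ commuting with $\X$ belongs to $\B$. In particular, $\B$ is the only base subset containing $\X$.
\end{lemma}

\begin{proof}
Each $e_i$ is a product of elements of $\X$ and their opposites. An idempotent commuting with all $e_i$ is of the form $e_I$.
\end{proof}

\subsection{Triangles}
Let $W$ be the image of $e_{\{1,2,3\}}$. Matrices annihilated on both sides by $e_4,\dots,e_n$ will be regarded as operators on $W$. Among them, let $\PP$ be the set of idempotents of rank one and $\NN$ the set of nilpotents of rank one. A {\it triangle} is a triple of mutually orthogonal elements of $\PP$. Everything below applies equally to any other three indices.

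For $N\in\NN$, let $\PP^+(N)$ and $\PP^-(N)$ be the sets of elements of $\PP$ having the same image and the same kernel as $N$, respectively. Their elements are said to be {\it attached} to $N$. Both sets are invariant under $E\mapsto E\pm N$.

Any two elements $(p,H)$ and $(p_1,H_1)$ of $\PP$ are joined by steps $E\mapsto E+N$ with $E$ attached to $N$: pass through $(p_2,H)$ and $(p_2,H_1)$, where the line $p_2$ lies in neither $H$ nor $H_1$.

Given any base of $W$, put
\begin{gather*}
x(a,b)=E_{11}+aE_{12}+bE_{13},\qquad z(c,d)=E_{33}+cE_{23}+dE_{13},\\
y(a,c)=E_{22}-aE_{12}-cE_{23}+acE_{13}.
\end{gather*}
Then $x(a,b)$ and $z(c,d)$ are orthogonal if and only if
\begin{equation}\label{tri}
b+d+ac=0,
\end{equation}
and in this case $y(a,c)$ completes them to a triangle.

\begin{lemma}\label{grid}
Let $N\in\NN$.
\begin{enumerate}
\item The orthogonality graph on $\PP^+(N)\cup\PP^-(N)$ is bipartite and connected. If $\{x,y,z\}$ is a triangle with $x\in\PP^+(N)$ and $z\in\PP^-(N)$, then $\{x+N,y,z-N\}$ is a triangle.
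\item Suppose that $\mu:\PP\to\{0,1\}$ satisfies $\mu(x)+\mu(z)=\mu(x+N)+\mu(z-N)$ for all such $x,z$. Then $\mu(E+N)=\mu(E)$ for all $E$ attached to $N$.
\item No function $\PP\to\{0,1\}$ has sum $1$ on every triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose the base so that $N=E_{13}$. Then $\PP^+(N)$ consists of the $x(a,b)$ and $\PP^-(N)$ of the $z(c,d)$. By \eqref{tri}, every $z(c,d)$ has a neighbour, and $x(a,b)$, $x(a_1,b_1)$ have a common neighbour if $a\ne a_1$. The last assertion also follows from \eqref{tri}.

(2) By connectedness, the integers $\mu(x+N)-\mu(x)$ and $\mu(z)-\mu(z-N)$ have a common value $\delta$. Since $2\delta=\mu(x+2N)-\mu(x)$ lies in $\{0,\pm1\}$, we get $\delta=0$.

(3) Such a function satisfies (2) for every $N$, so it is constant, which is absurd.
\end{proof}

Part (3) is known \cite{BMR}. Now let $J$ run over the subsets of $\{4,\dots,n\}$, and for $E\in\PP$ put
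\begin{align*}
\CC&=\{f(e_J):|J|=k\}\cup\{f(e_{\{1,2,3\}}+e_J):|J|=k-3\},\\
\X(E)&=\{f(E+e_J):|J|=k-1\}\cup\{f(e_{\{1,2,3\}}-E+e_J):|J|=k-2\}.
\end{align*}
For every triangle $\{x,y,z\}$, the union
$$\B'(x,y,z)=\CC\cup\X(x)\cup\X(y)\cup\X(z)$$
is disjoint and is a base subset. We have $\X(E)\ne\emptyset$ and $|\CC\cup\X(E)|=\kappa$; for example, $\CC\cup\X(e_3)=f(\B(12))$. So Lemma \ref{exact} gives the following rule.
\begin{itemize}
\item[$(*)$] An element of $\G'_k$ commuting with $\CC$ and with two of the sets $\X(x)$, $\X(y)$, $\X(z)$ belongs to $\B'(x,y,z)$.
\end{itemize}

\begin{lemma}\label{main}
If $E\in\PP$ is attached to $N\in\NN$, then the set $\X(E)\cup\X(E+N)$ is not commutative.
\end{lemma}

\begin{proof}
Call $N$ {\it bad} if this set is commutative for some $E$ attached to $N$.

Let $\{x,y,z\}$ be a triangle as in Lemma \ref{grid}(1). If $\X(x)\cup\X(x+N)$ is commutative, then $\X(x+N)\subset\B'(x,y,z)$ by $(*)$. Lemma \ref{exact} then gives $\B'(x+N,y,z-N)=\B'(x,y,z)$, and hence
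\begin{equation}\label{swap}
\X(x)\cup\X(z)=\X(x+N)\cup\X(z-N).
\end{equation}
The same follows if $\X(z)\cup\X(z-N)$ is commutative. In turn, \eqref{swap} implies that both of these sets are commutative. By connectedness, if $N$ is bad then \eqref{swap} holds for all such triangles. Fix $Q\in\G'_k$ and apply Lemma \ref{grid}(2) to the indicator function of $\{E:Q\in\X(E)\}$. As $Q$ is arbitrary, we obtain
\begin{equation}\label{const}
\X(E+N)=\X(E)\quad\mbox{whenever $N$ is bad and $E$ is attached to $N$.}
\end{equation}

Suppose that $E_{12}$ is bad. Then $\X(x(1,0))=\X(x(0,0))$. By \eqref{tri}, $x(0,0)$ is orthogonal to $z(1,0)$, and $x(1,0)$ is orthogonal to $y(1,1)$. Apply $(*)$ to the triangle $\{x(1,-1),y(1,1),z(1,0)\}$. It shows that $\X(x(1,0))$ commutes with $\X(x(1,-1))$, so $E_{13}$ is bad.

Similarly, if $E_{23}$ is bad, then $\X(z(1,0))=\X(z(0,0))$. The triangle $\{x(1,0),y(1,1),z(1,-1)\}$ shows that this set commutes with $\X(z(1,-1))$. Again $E_{13}$ is bad.

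The base was arbitrary. So badness passes from $N$ to every element of $\NN$ which shares exactly one of the image and the kernel with $N$. Any two elements of $\NN$ are joined by such steps, because the flags of a projective plane form a connected system. Thus, if one element is bad, all are, and $\X(E)$ does not depend on $E$ by \eqref{const}. But $\X(e_1)$ and $\X(e_2)$ are disjoint and non-empty.
\end{proof}

\begin{lemma}\label{inexact}
For every frame and all $i\ne j$, there are $r\ne s$ with $f(\B(ij))=\B'(rs)$.
\end{lemma}

\begin{proof}
By Lemma \ref{main}, a move in the direction $(i,j)$ changes the base subset $\B'$. So $f(\B(ij))$ lies in two base subsets, and by Lemma \ref{exact} it lies in some $\B'(rs)$. Both sets have $\kappa$ elements.
\end{proof}

\subsection{Proof of Lemma \ref{rankone}}
Let $k=1$. Two distinct elements of $\G_1$ are {\it adjacent} if they have the same image or the same kernel. By Lemma \ref{main}, adjacent elements have distinct $f$-images. With this fact in hand we can follow the classical argument (cf. \cite{D}, \cite{S1}).

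In a suitable base, an adjacent pair is $x(0,0),x(0,1)$ or $z(0,0),z(0,1)$. Both of its members are orthogonal to a second adjacent pair, namely $y(0,0),y(0,1)$ or $y(0,0),y(1,0)$, respectively. The four images act on the three-dimensional space complementary to $f(e_4),\dots,f(e_n)$. In dimension three, two distinct non-adjacent idempotents of rank one have at most one common orthogonal idempotent of rank one: its image is the intersection of their kernels, and its kernel is the sum of their images. So $f$ preserves adjacency.

For a one-dimensional subspace $p$ and a hyperplane $H$, let $[p]$ and $[H]$ be the sets of elements with image $p$ and with kernel $H$. Each of the sets $f([p])$, $f([H])$ consists of mutually adjacent elements. So it has either a common image or a common kernel, and not both. We call this its {\it kind}.

Let $p\subset H$. Choose orthogonal $x\in[p]$, $z\in[H]$ and $N=xNz\ne0$. Completing $x,z$ to a frame, we see that
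$$N':=f(x+N)-f(x)=f(z)-f(z-N).$$
This matrix is annihilated on both sides by $1-f(x)-f(z)$. If $f([p])$ has a common image, then $N'=f(x)N'f(z)$, so $f([H])$ has a common kernel. Otherwise $N'=f(z)N'f(x)$, and $f([H])$ has a common image. The incidence graph of points and hyperplanes is connected. Hence all $f([p])$ are of one kind and all $f([H])$ are of the other.

The transposition $M_n(R')\to M_n(R'^{\,op})$ interchanges the two kinds. So we may assume that
$$f(p,H)=(g(p),h(H)),$$
and then $p\subset H$ implies $g(p)\subset h(H)$. Let $\{(p_i,H_i)\}$ be a frame. The points $g(p_i)$ are independent, so $g$ is injective. Moreover, the points of $p_1+p_2=H_3\cap\dots\cap H_n$ go into
$$h(H_3)\cap\dots\cap h(H_n)=g(p_1)+g(p_2).$$

By the Fundamental Theorem of Projective Geometry \cite[Theorem 3.1]{F}, an injective mapping of projective spaces which preserves collinearity, and whose image is not contained in a line, is induced by a mapping semilinear over an embedding $\sigma$. Write the latter as $v\mapsto Tv^\sigma$. It takes bases to bases, so $T$ is invertible. For $P=(p_1,H_1)$, both $f(P)$ and $TP^\sigma T^{-1}$ have image $g(p_1)$ and kernel $g(p_2)+\dots+g(p_n)$. \qed

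\subsection{Proof of Lemma \ref{reduce} for $n\ge5$}
For any $n$, it suffices to construct bijections $\pi_\F:\F\to f(\F)$ such that
\begin{enumerate}
\item[(i)] $f(e_I)$ is $\sum_{i\in I}\pi_\F(e_i)$ or its opposite;
\item[(ii)] if $\tilde\F$ is obtained from $\F$ by a move, then $\pi_\F$ and $\pi_{\tilde\F}$ agree on $\F\cap\tilde\F$.
\end{enumerate}
Indeed, $\phi(e)=\pi_\F(e)$ then does not depend on the frame $\F$ containing $e$.

Let $n\ge5$. If $\Delta\subset\{1,\dots,n\}$ meets every $k$-element set in an even number of points, then $\Delta$ is empty or is the whole set, as one sees by exchanging a single element. It follows that the sets $\B(ij)$ are distinct. So the atoms of the Boolean algebra generated by $\B(ij)$ are $e_i+e_j$ and the remaining $e_l$. Also, Lemma \ref{inexact} defines a permutation $\theta$ of the pairs of indices by $f(\B(ij))=\B'(\theta(ij))$.

Every set $I$ separates an even number of the pairs $12,13,23$. Hence the symmetric difference of $\theta(12),\theta(13),\theta(23)$ is empty or is the whole set. In the second case, $n=6$, $k=2$ and the three pairs are disjoint. Then $\CC$ consists of three orthogonal idempotents $Q_1,Q_2,Q_3$ with sum $1$. By Lemma \ref{inexact}, for each $E\in\PP$ the Boolean algebra generated by $\CC\cup\X(E)$ has exactly one atom $Q(E)$ of rank two. It must be one of $Q_1,Q_2,Q_3$. The three members of a triangle give three different atoms. So the indicator function of $\{E:Q(E)=Q_1\}$ contradicts Lemma \ref{grid}(3).

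Therefore the symmetric difference is always empty, and $\theta$ takes intersecting pairs to intersecting pairs. For $n\ge5$, the only families of $n-1$ mutually intersecting pairs are those with a common index. So $\theta$ is induced by a permutation $\pi$. Put $\pi_\F(e_i)=e'_{\pi(i)}$. If $f(e_I)=e'_{I'}$, then $I'$ and $\pi(I)$ separate the same pairs, which gives (i).

Let $\tilde\F$ be obtained by a move in the direction $(1,2)$, and extend $\pi_\F$, $\pi_{\tilde\F}$ additively. Both send $e_1+e_2$ to the atom $Q$ of rank two defined by $f(\B(12))$. If $I\subset\{3,\dots,n\}$ and $|I|=k$, both send $e_I$ to that one of $f(e_I)$, $1-f(e_I)$ which is orthogonal to $Q$. Since $k\le n-3$, each $e_l$ with $l\ge3$ is a product of such $e_I$. This gives (ii). \qed

\begin{rem}
In \cite[Lemma 3]{P1}, intersecting and disjoint pairs are distinguished by the cardinality of $\B(ij)\cap\B(lm)$. The two cardinalities coincide for some parameters, for example for $(n,k)=(6,2)$ and $(11,4)$. The argument above does not use them.
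\end{rem}

\subsection{Proof of Lemma \ref{reduce} for $n=2k=4$}
From now on $n=2k=4$. By Lemma \ref{inexact}, $f(1-P)=1-f(P)$. We number $f(\F)$ so that $f(e_i+e_j)$ is always $e'_i+e'_j$ or its opposite, and write matrices over $R'$ in a base adapted to $f(\F)$.

Let $\{i,j,l,m\}=\{1,2,3,4\}$. A matrix has {\it type} $ij|lm$ if its non-zero entries occur only in the positions $ij,ji,lm,ml$. The three types and the diagonal matrices grade $M_4(R')$ by the Klein four-group.

If the characteristic of $R'$ is not $2$, let $G={\rm GL}_4(R')/\{\pm1\}$ and let $u(P)$ be the class of $2f(P)-1$. Otherwise, let $G$ be the additive group $M_4(R')/\{0,1\}$ and let $u(P)$ be the class of $f(P)$. For the moment we write both groups multiplicatively.

For $E\in\PP$, abbreviate $u(E+e_4)$ to $u(E)$, and put $u_i=u(e_i)$. Each triangle gives the three involutions of a four-subgroup of $G$. Hence, by Lemma \ref{grid}(1), the element
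$$\tau(N)=u(x)u(x+N)=u(z)u(z-N),\qquad x\in\PP^+(N),\ z\in\PP^-(N),$$
depends only on $N\in\NN$. Put $\tau(0)=1$. (Passing from involutions to their products is a classical device \cite{D}.) We have the following properties.
\begin{enumerate}
\item[(T1)] $\tau(N)\ne1$ for $N\in\NN$, by Lemma \ref{main}.
\item[(T2)] $\tau(N+M)=\tau(N)\tau(M)$ if $N,M$ have the same image or the same kernel.
\item[(T3)] $u(E)$ inverts $\tau(N)$ if $E$ is attached to $N$. If $EN=NE=0$, then the representatives of $u(E)$ and $\tau(N)$ commute, since $x$ can be chosen orthogonal to $E$.
\end{enumerate}

The element $\tau_{ij}(a)=\tau(aE_{ij})$ can be computed using either choice of the third index. The results agree, since the two choices differ by multiplying both factors by $u(e_i+e_j)$.

\begin{lemma}\label{single}
Assume the hypotheses of Theorem {\rm1} or Theorem {\rm2(b)}. For $a\ne0$, there is a matrix $\nu_{ij}(a)$ of type $ij|lm$ with exactly one non-zero entry such that $\tau_{ij}(a)$ is represented by $1+2\nu_{ij}(a)$ or, in characteristic $2$, by $\nu_{ij}(a)$. Moreover, $\nu_{ij}(a)$ and $\nu_{jl}(c)$ do not commute, and their commutator has its non-zero entry in the same position as some $\nu_{il}(b)$.
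\end{lemma}

We postpone the proof and deduce (i) and (ii). By (T2), the position $rs$ of the non-zero entry of $\nu_{ij}(a)$ does not depend on $a$. Encode it by the root $\rho(ij)=\varepsilon_r-\varepsilon_s\in{\mathbb Z}^4$. The last assertion of Lemma \ref{single} says that
$$\rho(ij)+\rho(jl)=\rho(il).$$
So the differences of $\rho(12),\rho(13),\rho(14)$ are roots, and these three roots have the same first index or the same second index. Consequently, there is a permutation $\pi$ with $\rho(ij)=\pm(\varepsilon_{\pi(i)}-\varepsilon_{\pi(j)})$ for all $i\ne j$. Put $\pi_\F(e_i)=e'_{\pi(i)}$. Since $\nu_{ij}(a)$ has type $ij|lm$, property (i) holds.

Let $\tilde\F$ be obtained by the move given by $aE_{12}$, and put $\nu=\nu_{12}(a)$. The move replaces $u_1,u_3$ by $u_1\tau_{12}(a),u_3$. These are the conjugates of $u_1,u_3$ by $1-\nu$. Hence
$$f(\F)\cap f(\tilde\F)=\{\pi_\F(e_3),\pi_\F(e_4)\}.$$
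By symmetry, this set is also $\{\pi_{\tilde\F}(e_3),\pi_{\tilde\F}(e_4)\}$. The matrix $E_{13}$ defines a move in the direction $(1,3)$ for both frames, and $\nu_{13}(1)$ is determined by $\tau(E_{13})$. So $\nu_{13}(1)$ is annihilated on both sides by $\pi_\F(e_4)$ and by $\pi_{\tilde\F}(e_4)$, but not by $\pi_\F(e_3)$. This gives (ii). \qed

\subsection{Proof of Lemma \ref{single} in characteristic different from $2$}
First, the characteristic of $R$ is not $2$. Otherwise $\tau(N)^2=1$ for all $N$. By Lemma \ref{main}, the representatives of the four elements $u(x(a,b))$, $a,b\in\{0,1\}$, would then anticommute in pairs. But
$$u(x(0,0))\,u(x(0,1))=u(x(1,0))\,u(x(1,1)),$$
and $u(x(0,0))$ would anticommute with the left side and commute with the right side.

The elements $u(x(a,0))=u_1\tau_{12}(a)$ and $u(z(c,-ac))=u_3\tau_{23}(c)^{-1}\tau_{13}(ac)$ commute. By (T2) and (T3), this means that
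\begin{equation}\label{comm}
\tau_{13}(2ac)=\tau_{23}(c)\,\tau_{12}(a)^{-1}\,\tau_{23}(c)^{-1}\,\tau_{12}(a).
\end{equation}
This holds in every base. Together with (T1), it shows that the second assertion of the lemma follows from the first.

Let $E\in\PP$ be orthogonal to $e_1$ and put $s_E=1-2E$. We claim that
\begin{equation}\label{conj}
u(E)\tau(N)u(E)=\tau(s_ENs_E)
\end{equation}
if $e_1$ is attached to $N$ or $e_1N=Ne_1=0$. In the first case, $N$ is the sum of a matrix to which $E$ is attached and a matrix annihilated by $E$ on both sides (either may be zero). So (T2) and (T3) apply. In the second case, $N=2N_1N_2$, where $e_1$ is attached to $N_1,N_2$ and $N_2N_1=0$. In a suitable base, $N_1,N_2$ are $E_{12},E_{23}$, so \eqref{comm} reduces this case to the first.

Any $E'\in\PP$ orthogonal to $e_1$ is joined to $E$ by steps of the form $E''\mapsto E''+N$, where $E''$ is attached to $N$ and $e_1N=Ne_1=0$. Hence \eqref{conj} gives $u(E)u(E')u(E)=u(s_EE's_E)$. Take
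$$E=e_2,\qquad E'=\tfrac12(E_{22}+E_{23}+E_{32}+E_{33}).$$
Then $\{e_1,E',s_EE's_E\}$ is a triangle, so $u_2u(E')u_2=u_1u(E')$.

Let $w$ represent $u(E')$. Since $w$ commutes with the representatives of $u_1$, it is block diagonal with blocks $\{1,4\}$ and $\{2,3\}$. By the last equality, $w$ is diagonal on one block and antidiagonal on the other. As $w$ is a $(2,2)$-involution,
$$w=E_{rr}-E_{ss}+\beta E_{lm}+\beta^{-1}E_{ml},$$
where $\{r,s\},\{l,m\}$ are the two blocks. We label them so that $rl|sm$ is the type $12|34$.

Fix $a\ne0$ and let $A$ be the square of a representative of $\tau_{12}(a/2)$. By (T3),
$$A=D+O,\qquad A^{-1}=D-O,$$
where $D$ is diagonal and $O=(o_{ij})$ has type $12|34$. By \eqref{conj} for $E'$, the matrix $wAw$ is the square of a representative of $\tau(M)$, where $M$ has the same image as $E_{12}$. By (T2), the two representatives commute up to sign. So $A$ commutes with $wAw$. Comparing types, we see that $O$ commutes with $wOw$. The entries $rs$, $sr$ and $lm$ of this relation are
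$$2o_{rl}\beta o_{ms}=0,\qquad2o_{sm}\beta^{-1}o_{lr}=0,\qquad o_{lr}o_{rl}\beta=-\beta o_{ms}o_{sm}.$$
By the first equation, the two sides of the third cannot both be non-zero, so both vanish. It follows that $o_{rl}=o_{sm}=0$ or $o_{lr}=o_{ms}=0$. In other words, the non-zero rows of $O$ all lie in $\{1,4\}$ or all lie in $\{2,3\}$.

The idempotent $e_2$ is also attached to $E_{12}$. Repeat the argument with $e_1$ and $e_2$ interchanged and with kernels in place of images. It shows that the non-zero rows of $O$ all lie in $\{2,4\}$ or all lie in $\{1,3\}$. So $O$ has at most one non-zero entry, and $O^2=0$.

Now $AA^{-1}=1$ gives $D^2=1$ and $DO=OD$. Thus $\tau_{12}(2a)$ is represented by $A^2=1+2DO$, and $DO\ne0$ by (T1). Since $a$ and the order of the indices were arbitrary, the lemma follows. \qed

\subsection{Proof of Lemma \ref{single} in characteristic $2$}
We write $G$ additively and put $[X,Y]=XY+YX$, which does not depend on representatives. By (T1) and (T2), $R$ has characteristic $2$. The hypotheses of Theorem 2(b) are not used until after formula \eqref{move}.

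Let $\lambda(N)$ represent $\tau(N)$. If $E$ is attached to $N$, then both $u(E)$ and $u(E)+\lambda(N)$ are represented by idempotents. Hence
$$O(N):=\lambda(N)^2+\lambda(N)=[u(E),\lambda(N)].$$
This matrix is non-zero by Lemma \ref{main}. If $N,M$ have the same image or the same kernel, then $O(N+M)=O(N)+O(M)$. Replacing $E$ by $E+M$ shows that $[\lambda(M),\lambda(N)]=0$ in this case.

Put $\lambda_{ij}(a)=\lambda(aE_{ij})$ and $O_{ij}(a)=O(aE_{ij})$. By (T3),
$$\lambda_{ij}(a)=D_{ij}(a)+O_{ij}(a),\qquad O_{ij}(a)^2=D_{ij}(a)^2+D_{ij}(a),$$
where $D_{ij}(a)$ is diagonal and $O_{ij}(a)$ has type $ij|lm$. The elements $u_1+\lambda_{12}(a)$ and $u_3+\lambda_{23}(c)+\lambda_{13}(ac)$ have commuting representatives, so
$$[\lambda_{12}(a),\lambda_{23}(c)]=O_{13}(ac).$$
Separating the types in these commutation relations, we obtain, for distinct $i,j,l$,
\begin{equation}\label{st}
[O_{ij}(a),O_{jl}(c)]=O_{il}(ac),\qquad[O_{ij}(a),O_{il}(c)]=[O_{ij}(a),O_{lj}(c)]=0.
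\end{equation}
We also find that $D_{ij}(a)$ commutes with $O_{rs}(c)$ whenever $\{r,s\}$ and $\{i,j\}$ have exactly one common index. By \eqref{st}, these $O_{rs}(c)$ generate the Lie ring $\OO$ generated by all the $O_{rs}(c)$. So $D_{ij}(a)$ centralizes $\OO$. Note also that each group $O_{ij}(R)$ is commutative, by \eqref{st}.

Apply $1+aE_{12}$ to the base; this moves the frame. For $l=3,4$, additivity gives the matrices of the new base:
\begin{equation}\label{move}
\begin{aligned}
\tilde O_{1l}(c)&=O_{1l}(c),&\tilde O_{2l}(c)&=O_{2l}(c)+O_{1l}(ac),\\
\tilde O_{l2}(c)&=O_{l2}(c),&\tilde O_{l1}(c)&=O_{l1}(c)+O_{l2}(ca).
\end{aligned}
\end{equation}
The remaining $\tilde O_{ij}(c)$ are commutators of these. In particular, $\OO$ is the same for all frames.

Now let $f$ be surjective and $R'$ non-commutative. The elements of $f(\B)$ normalize $\OO$, and the frame is arbitrary. So all idempotents of rank two normalize $\OO$, and so do their differences $xE_{rs}$, $r\ne s$. If $B=O_{ij}(1)$ has a non-zero entry $b_{rs}$ and $l,m$ are the other two indices, then
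$$[[B,xE_{sl}],E_{lm}]=b_{rs}xE_{rm}.$$
Taking further commutators, we see that $\OO$ contains all matrices with zero diagonal. Hence its centralizer is the centre of $M_4(R')$.

Consider the diagonal matrices $[O_{ij}(a),O_{lm}(c)]$ and $[O_{ij}(a),O_{ji}(c)]$. Apply the Jacobi identity and \eqref{st} to the generators $O_{rs}(d)$ having exactly one index in $\{i,j\}$. We find that the first matrix centralizes $\OO$, and that the second normalizes every $O_{rs}(R)$. So $\OO$ is spanned additively by the $O_{ij}(R)$ and some diagonal matrices. Therefore every matrix of type $ij|lm$ lies in
$$O_{ij}(R)+O_{ji}(R)+O_{lm}(R)+O_{ml}(R).$$

Let $B=O_{13}(a)$, $a\ne0$. By \eqref{st}, $[B,X]$ lies in $O_{23}(R)+O_{14}(R)$ if $X$ has type $12|34$, and in $O_{12}(R)+O_{43}(R)$ if $X$ has type $14|23$. Thus $[[B,X],[B,Y]]$ is central whenever $X,Y$ have the same type, different from the type of $B$.

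The matrix $D=D_{13}(a)$ is central, so $B^2=D^2+D$ is scalar. Suppose that $B$ has at least two non-zero entries. Then it has non-zero entries $b_{rs},b_{ml}$ with $r,s,l,m$ distinct, for otherwise $B^2$ would be non-zero and singular. Take $X=xE_{sm}$ and $Y=E_{lr}$. The entry $rr$ of $[[B,X],[B,Y]]$ is $b_{rs}xb_{ml}$. It is central for all $x\in R'$, so $R'$ is commutative, a contradiction.

Hence $B$ has exactly one non-zero entry. Then $D^2+D=0$, so $D\in\{0,1\}$ and $B$ represents $\tau_{13}(a)$. The lemma holds with $\nu_{ij}(a)=O_{ij}(a)$, by \eqref{st}. \qed

\subsection{Proof of Theorem 2(a)}
Let $R'$ be a field of characteristic $2$. A matrix $X$ acts on $\Lambda$ by $\hat X(v\wedge v')=Xv\wedge v'+v\wedge Xv'$. The mapping $X\mapsto\hat X$ is a Lie homomorphism whose kernel consists of the scalars. For $P\in\G'_2$, the operator $\hat P$ is the projection onto $\Pi(P)^\perp$ along $\Pi(P)$.

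Let $v_1,\dots,v_4$ be the base adapted to $f(\F)$. Put $v_{ij}=v_i\wedge v_j$, and let $\Pi_{ij}=\Pi_{lm}$ be the plane spanned by $v_{ij},v_{lm}$. For $w,w'\in\Lambda$, define the operator
$$w\circ w':\ \omega\mapsto\langle\omega,w\rangle w'+\langle\omega,w'\rangle w.$$
Then $\hat E_{ij}=v_{il}\circ v_{im}$, so the matrices of type $ij|lm$ are identified with $\Pi_{il}\otimes\Pi_{im}$. If $w_1$, then $w_2,w'_2$, and then $w_3$ are taken from the three different planes, we have
$$[w_1\circ w_2,\,w'_2\circ w_3]=\langle w_2,w'_2\rangle\,w_1\circ w_3.$$
Thus the commutator of tensors of different types is a product of $2\times2$ matrices. In particular, two such non-zero tensors commute only if both are decomposable and their factors in the common plane are proportional.

By \eqref{st}, each of $O_{ij}(R),O_{ml}(R)$ commutes with each of $O_{il}(R),O_{mj}(R)$. So all their non-zero elements are decomposable, with a factor proportional to one vector $w_{im}=w_{mi}\in\Pi_{im}$. Therefore
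$$\hat O_{ij}(a)=\sigma_{ij}(a)\,w_{il}\circ w_{im},$$
where $\sigma_{ij}:R\to R'$ is additive and injective. The first relation in \eqref{st} shows that $\langle w_{il},w_{jm}\rangle\ne0$. We normalize these three products to $1$, and the relation becomes
$$\sigma_{ij}(a)\sigma_{jl}(c)=\sigma_{il}(ac).$$
It follows that $\sigma_{ij}=c_ic_j^{-1}\sigma$ for some non-zero scalars $c_i$ and an embedding $\sigma$.

The $O_{ij}(1)$ span all matrices with zero diagonal, so the $D_{ij}(a)$ are scalar. Hence $\hat\lambda_{ij}(a)=\hat O_{ij}(a)$. This conclusion is valid for every frame.

Fix one frame and use its bases as coordinates; a change of coordinates only multiplies $L$ below by similitudes. Define a similitude $L$ by $Lv_{ij}=c_ic_jw_{ij}$, and put
$$\Psi(X)=L\,\widehat{X^\sigma}\,L^{-1},\qquad X\in M_4(R).$$
This is a homomorphism of Lie rings. Since $L$ preserves the three planes, we have
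$$\widehat{f(P)}=\Psi(P)\quad(P\in\B),\qquad\hat O_{ij}(a)=\Psi(aE_{ij}).$$
These equalities pass to any frame obtained by a move, with its new matrix units. For the first, this follows from $\hat\lambda_{ij}=\hat O_{ij}$; for the second, from \eqref{move} and \eqref{st}. So they hold for all frames. Taking kernels, we get $\Pi(f(P))=L\,\Pi(P^\sigma)$ for all $P\in\G_2$. \qed

\end{document}
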